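# Deep learning systems as frustrated networks: how many connections are needed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep belief networks have been studied as weighted graphs, in the hope that their topology would explain their function. The evidence so far is correlational, and its clearest finding is that inhibitory connections emerge for some inputs and not for others. In this article we prove a relation between structure and function based on the *frustration* $F$ of the graph, the inhibitory weight that no relabelling of neuron states can remove. Every Boltzmann machine with $N$ neurons, whatever its weights and biases, can be pruned and refitted to $O(N\varepsilon^{-1}\log^5(1/\varepsilon))$ connections while losing at most $F+\varepsilon N$ in log-likelihood. The number of connections is optimal up to the logarithmic factor, and a layer-wise version holds for deep belief networks. We also construct two networks with identical weight, degree and strength statistics, one needing only linearly many connections and the other quadratically many.

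## 1 Introduction

Deep neural networks learn rich models of their inputs by adjusting very many connections [1]. Which of these connections matter? Can the answer be read from the graph that learning produces? And what is the role of negative weights?

Testolin, Piccolini and Suweis [2] approached such questions with the tools of network science. They thresholded the weights of trained networks and compared degrees and strengths across neurons with similar receptive fields. Weights shifted toward inhibition for handwritten digits, but not for natural images. They described the link between structure and function as only outlined, and asked how many edges can be deleted before the system stops working. Other studies have extended the graph measures [3], and have examined sparse restricted Boltzmann machines experimentally [4, 5]. Wendin, Larsson and Altafini [6] measured frustration in convolutional networks and related it to near-monotone behaviour. Wang et al. [7] showed that feed-forward networks need negative weights for universal approximation.

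Rigorous results on edge deletion mostly concern ferromagnetic Ising models. Bresler and Nagaraj [8] showed that expanders reproduce low-order moments of the Curie–Weiss model. Feng, Guo and Zhang [9] contract a zero-field model with a fixed uniform coupling to $O(N\log N)$ edges, with small error in total variation. Lauritzen, Uhler and Zwiernik [10] showed that a ferromagnetic constraint induces sparsity in the maximum likelihood estimate. The strongest general bound we know follows from spectral sparsification [11]: $O(N/\varepsilon^2)$ edges give relative entropy at most $\varepsilon N$, provided the external fields agree in sign (see Section 5). Neuronal biases need not agree. With conflicting fields the energy is a directed cut function, and approximating such functions multiplicatively can require order $N^2$ edges [12].

The aim of this work is to remove that restriction and to find the right dependence on $\varepsilon$. Theorem 1 allows arbitrary weights, biases and data, and it replaces $\varepsilon^{-2}$ by $\varepsilon^{-1}\log^5(1/\varepsilon)$. Theorem 2 shows that $\varepsilon^{-1}$ is necessary, and that no bound linear in $N$ survives when the frustration per neuron diverges. Together they give a worst-case answer to the question of [2], for edges that may be chosen and refitted.

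## 2 Deep Neural Networks

### 2.1 Theoretical Background

#### 2.1.1 Boltzmann Machines

A Boltzmann machine [13] on a graph $(V,E)$ with $N=|V|$ neurons is the distribution

$$p(x)=\frac{e^{U(x)}}{Z},\qquad U(x)=\sum_{ij\in E}w_{ij}x_ix_j+\sum_i b_ix_i,\qquad x\in\{0,1\}^V. \tag{1}$$

We write $p^{\rm vis}$ for its marginal on the visible neurons. A *subnetwork* of $p$ is a machine on the same neurons that uses a subset of the edges, with weights and biases that may be refitted.

Logarithms are natural, $H$ is entropy and $D$ is relative entropy. The loss of $p$ on a distribution $\nu$ is $\mathcal L(\nu,p)=-\mathbb E_\nu\log p=H(\nu)+D(\nu\|p)$.

#### 2.1.2 Restricted Boltzmann Machines and Deep Belief Networks

In a restricted Boltzmann machine (RBM), edges only join visible to hidden neurons. A stack of RBMs $p_1,\dots,p_m$ on layers $x^0,\dots,x^m$ defines the deep belief network [14]

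$$p_m(x^{m-1},x^m)\prod_{k<m}p_k(x^{k-1}\mid x^k).$$

The $k$-th RBM is trained on the distribution $\nu_{k-1}$ obtained by passing the data $\nu_0$ upward through the preceding RBMs.

### 2.2 Excitatory Networks

Call a machine *excitatory* if all $w_{ij}\ge0$, with no condition on the biases. Then

$$U(x)+U(y)\le U(x\vee y)+U(x\wedge y),$$

with a surplus of at least $w_{ij}$ when $(x_i,x_j)=(1,0)$ and $(y_i,y_j)=(0,1)$.

The four functions theorem [15] states that if nonnegative functions on $\{0,1\}^V$ satisfy $u_1(x)u_2(y)\le u_3(x\vee y)u_4(x\wedge y)$ for all $x,y$, then $\sum u_1\sum u_2\le\sum u_3\sum u_4$.

A *clamping* is a vector $A\in\{0,*,1\}^V$, where $*$ marks a free neuron. We order clampings coordinatewise by $0<*<1$. Let $d(A)$ be the number of free neurons, $Z(A)$ the sum of $e^U$ over compatible states, and $P_A$ the conditional distribution on those states. For a free neuron $i$, let $O_i(A)=P_A(x_i=1)/P_A(x_i=0)$. The four functions theorem gives

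$$Z(A)Z(B)\le Z(A\vee B)Z(A\wedge B). \tag{2}$$

Put $\omega_{ij}=1-e^{-w_{ij}}$, which is zero for non-edges. We use three facts about excitatory machines.

- **(P1)** Increasing functions are nonnegatively correlated under $P_A$. This is the FKG inequality [16].
- **(P2)** If $A\le B$ and $i$ is free in both, then $O_i(A)\le O_i(B)$.
- **(P3)** If $i\ne j$ are free in $A$, clamping $j$ to $1$ raises $\log O_i$ by at least $\omega_{ij}P_A(x_j=0)$.

For (P2), apply (2) after clamping $i$ to $1$ in $A$ and to $0$ in $B$. For (P3), let $O^0$ and $O^1$ be the odds of $i$ given $x_j=0$ and $x_j=1$. The four functions theorem with the surplus gives $O^0\le e^{-w_{ij}}O^1$. By (P1), $P_A(x_j=0\mid x_i=0)\ge P_A(x_j=0)$. Hence

$$O_i(A)=\sum_{s=0,1} P_A(x_j=s\mid x_i=0)\,O^s\le O^1\bigl(1-\omega_{ij}P_A(x_j=0)\bigr).$$

## 3 Network-based Analyses

We first identify the relevant measure of inhibition. We then bound the total weight of an excitatory network in terms of its best clampings. Finally, we deduce that maximum entropy is stable under errors in pairwise statistics.

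### 3.1 Inhibition and Frustration

*Switching* a neuron means replacing $x_i$ by $1-x_i$. This negates its weights and changes some biases. Switching hidden neurons leaves the visible distribution unchanged, a well-known symmetry [17].

In the architecture of [2], switching the first and third hidden layers negates every weight. The sign of the mean weight therefore reflects the encoding used in training, and is not determined by the learned distribution. We use instead the weighted form of Harary's index [18],

$$F=\min_{\sigma\in\{\pm1\}^V}\ \sum_{ij:\ \sigma_i\sigma_jw_{ij}<0}|w_{ij}|. \tag{3}$$

This is the least total inhibitory weight over all switchings, and it does not involve the biases. A purely inhibitory RBM has $F=0$, as does a purely excitatory one.

### 3.2 Optimal Clampings

Consider an excitatory machine. Fix $\gamma\in(0,1/2]$, and set $\ell=\log(2/\gamma)>1$ and $\kappa=1-e^{-\gamma}\ge\gamma/2$. We charge a price $\gamma$ for each free neuron:

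$$\Psi=\max_A\,[\log Z(A)-\gamma d(A)],\qquad\text{so that}\qquad \log Z-\gamma N\le\Psi\le\log Z. \tag{4}$$

Call a maximizer *optimal*. Restricting to such subcubes is similar in spirit to the container method [19].

Since $d(A)+d(B)=d(A\vee B)+d(A\wedge B)$, the join and meet of optimal clampings are optimal, and (2) is an equality for them. This is the usual lattice property of supermodular maximization [20].

If $A$ is optimal and $R$ is a set of its free neurons, comparison with further clampings gives

$$P_A(x_R\equiv1)\le e^{-\gamma|R|},\qquad P_A(x_R\equiv0)\le e^{-\gamma|R|}. \tag{5}$$

In particular, every free neuron has mean in $[\kappa,1-\kappa]$, and $|\log O_i(A)|\le\ell$.

**Lemma 1.** *If $A\le B$ are optimal and $i$ is free in both, then $\sum_{j:A_j\ne B_j}\omega_{ij}\le8\ell/\gamma$.*

*Proof.* Let $R=\{j:A_j=0,\ B_j\ne0\}$ and $Y=\sum_{j\in R}w_{ij}x_j$. Removing the edges from $i$ to $R$ leaves an excitatory machine. It does not change $O_i(A)$, and it multiplies $O_i(B)$ by $\mathbb E_B[e^{-Y}\mid x_i=1]$. By (P2) for the new machine and (P1) for the original one,

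$$O_i(A)/O_i(B)\le\mathbb E_B[e^{-Y}\mid x_i=1]\le\mathbb E_B\,e^{-Y}.$$

Let $R'$ contain each $j\in R$ independently with probability $\omega_{ij}$. Then $\mathbb E_Be^{-Y}=\mathbb E_{R'}P_B(x_{R'}\equiv0)$. The inner probability vanishes if $R'$ contains a neuron clamped to $1$, and otherwise (5) applies. Therefore

$$e^{-2\ell}\le\mathbb E_{R'}e^{-\gamma|R'|}=\prod_{j\in R}(1-\kappa\omega_{ij}),$$

which gives $\sum_{j\in R}\omega_{ij}\le2\ell/\kappa\le4\ell/\gamma$.

Switching all neurons preserves the weights and reverses the order of clampings. So the same bound holds for $\{j:A_j\ne1,\ B_j=1\}$. These two sets cover all $j$ with $A_j\neq B_j$. ∎

**Lemma 2.** *If $A$ is optimal and $R$ is a set of its free neurons, the edges inside $R$ satisfy $\sum\omega_{ij}\le16\ell^2|R|/\gamma$.*

*Proof.* We clamp the neurons of $R$ to $1$, one at a time. Before step $t$, let $R_t$ be the remaining set and $P_t$ the current distribution, and put

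$$\Delta_t=\max_{j\in R_t}\sum_{i\in R_t}\omega_{ij}.$$

If some $j\in R_t$ has $P_t(x_j=0)\le\gamma/4$, clamp it and call the step *cheap*. Otherwise clamp a neuron attaining $\Delta_t$ and call the step *costly*. Write $j_t$ for the chosen neuron, $a_t=P_t(x_{j_t}=0)$ and $c_t=-\log(1-a_t)$. The sum to be bounded is at most $\sum_t\Delta_t$.

By (5), $c_1+\dots+c_t\ge\gamma t$ for every $t$. Since $\Delta_t$ is nonnegative and nonincreasing, summation by parts gives $\sum_t\Delta_tc_t\ge\gamma\sum_t\Delta_t$.

Cheap steps have $c_t\le\gamma/2$. At every step $a_t\le1-\kappa$ by (P2), so $c_t\le a_t\log(1/\kappa)/(1-\kappa)\le2\ell a_t$. It follows that

$$\frac\gamma2\sum_t\Delta_t\le2\ell\sum_{t\ \rm costly}a_t\Delta_t. \tag{6}$$

Now fix $i\in R$. Its log-odds start at $-\ell$ or above and never decrease. Consider the costly steps that leave $i$ free. Before each of them, the log-odds are below $\log(4/\gamma)\le2\ell$. By (P3), each raises them by at least $a_t\omega_{ij_t}$, a number at most $1$. Bounding the last such step separately, we see that these numbers sum to at most $3\ell+1\le4\ell$.

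Summing over $i$ gives $\sum_{t\ \rm costly}a_t\Delta_t\le4\ell|R|$, and (6) completes the proof. ∎

**Lemma 3.** *Let $A^1\le\dots\le A^M$ be optimal, let $\bar\nu$ be a mixture of the distributions $P_{A^u}$, and let $t\in(0,1]$. Suppose that on every edge of positive weight, both patterns $(1,0)$ and $(0,1)$ have $\bar\nu$-probability at least $t$. Then*

$$\sum_{ij\in E}w_{ij}\le\frac{24\ell^2N}{\gamma}\Bigl(1+2\log\frac1t\Bigr).$$

*Proof.* Let $I_i$ be the interval of indices $u$ at which neuron $i$ is free. Take an edge of positive weight. There are indices $u,u'$ at which $(x_i,x_j)=(1,0)$ and $(0,1)$, respectively, have probability at least $t$. Exchanging $i$ and $j$ if necessary, assume $u\le u'$. Then $A^u_i\ge*$ and $A^{u'}_i\le*$, so $u,u'\in I_i$.

Suppose $A^{\cdot}_j$ is constant on $I_i$. Since $A^u_j\le*$ and $A^{u'}_j\ge*$, its value there is $*$, so $I_i\subseteq I_j$. If this inclusion is strict, then $A^{\cdot}_i$ varies on $I_j$.

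Every positive edge is therefore of one of two types.

1. The clamping of one endpoint varies while the other endpoint is free. Apply Lemma 1 to the two ends of each nonempty interval $I_i$. These edges have total $\omega$ at most $8\ell N/\gamma$.
2. The endpoints have the same nonempty interval. Group the neurons by their interval and apply Lemma 2 to each group. These edges have total $\omega$ at most $16\ell^2N/\gamma$.

Thus $\sum\omega_{ij}\le24\ell^2N/\gamma$. Finally, the four functions theorem with the surplus gives

$$e^{w_{ij}}\cdot tZ(A^u)\cdot tZ(A^{u'})\le Z(A^u)Z(A^{u'}).$$

So $w_{ij}\le2\log(1/t)$, and the elementary bound $w\le(1+w)(1-e^{-w})$ finishes the proof. ∎

### 3.3 Stability of the Maximum Entropy

Fix an edge set $E$ and means $\mu\in(0,1)^V$. Orient each edge $e=(i,j)$ so that $\mu_i\le\mu_j$, and put $f_e(x)=x_i(1-x_j)$. For $r\in[0,\infty)^E$, define

$$S(r)=\max\{H(\nu):\ \mathbb E_\nu x=\mu,\ \ \mathbb E_\nu f_e\le r_e\text{ for all }e\in E\}.$$

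The constraints are always feasible. Indeed, if $\xi$ is uniform on $[0,1]$, the state $x_i=\mathbf 1[\xi\le\mu_i]$ has mean $\mu$ and all $f_e=0$. The function $S$ is concave and nondecreasing, with values in $[0,N\log2]$.

For $w\ge0$, the exponent $b\cdot x-w\cdot f(x)$ defines an excitatory machine with weights $w$ and shifted biases. Every excitatory machine on $E$ has this form. Write $Z(w,b)$ and $\Psi(w,b)$ for the associated quantities. Lagrangian duality, which holds by the minimax theorem [21], gives

$$S(r)=\inf_{w\ge0,\,b}\,[\log Z(w,b)+w\cdot r-b\cdot\mu]. \tag{7}$$

If $\nu$ has mean $\mu$ and $r=\mathbb E_\nu f$, the bracket is the loss of this machine on $\nu$. Below, $L(\rho)=2+\log(1/\rho)$.

**Lemma 4.** *For all $r\ge0$ and $\rho\in(0,1]$,*

$$S(r+\rho\mathbf 1)-S(r)\le49N\sqrt\rho\,L(\rho)^{3/2}.$$

*Proof.* Let $\gamma=\sqrt\rho\,L(\rho)^{3/2}$. If $\gamma>1/2$, the claim follows from $0\le S\le N\log2$. Otherwise, for $t\in(0,1]$, set

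$$\Phi(t)=\min_{w\ge0,\,b}\,[\Psi(w,b)+w\cdot(r+t\mathbf 1)-b\cdot\mu].$$

The minimum is attained. The feasible distribution above and Jensen's inequality give $\log Z\ge b\cdot\mu$, so the bracket is at least $t\|w\|_1-\gamma N$. For bounded $w$ it diverges as $\|b\|\to\infty$, because $0<\mu_i<1$.

Fix a minimizer $(w,b)$. The function $\Psi$ is a maximum of finitely many smooth convex functions. The optimality conditions therefore provide a mixture $\bar\nu=\sum_A\lambda_AP_A$ over optimal clampings such that

$$\mathbb E_{\bar\nu}x=\mu,\qquad \mathbb E_{\bar\nu}f_e=r_e+t\quad\text{whenever }w_e>0. \tag{8}$$

We show by a standard uncrossing argument that the mixture can be supported on a chain. Give the symbols $0,*,1$ the values $0,1,2$, and let $\operatorname{rk}A$ be the sum of the entries of $A$. Among mixtures of optimal clampings satisfying (8), choose one maximizing $\sum_A\lambda_A(\operatorname{rk}A)^2$.

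Suppose its support contains incomparable $A$ and $B$. By (2), the function

$$\log Z(A\vee B)+\log Z(A\wedge B)-\log Z(A)-\log Z(B)$$

is nonnegative for all parameters with $w\ge0$, and it vanishes at our minimizer. Hence its derivatives in every $b_i$ and every positive $w_e$ vanish there. Moving equal mass from $A$ and $B$ to $A\vee B$ and $A\wedge B$ thus preserves (8). It also strictly increases $\sum\lambda_A(\operatorname{rk}A)^2$, a contradiction.

On each positive edge, (8) gives the pattern $(1,0)$ probability at least $t$. The probability of $(0,1)$ exceeds it by $\mu_j-\mu_i\ge0$. So Lemma 3 bounds $\|w\|_1$. Evaluating the bracket for $2t$ at this minimizer gives, for $t\le1/2$,

$$\Phi(2t)\le\Phi(t)+\frac{24\ell^2N}{\gamma}\,t\Bigl(1+2\log\frac1t\Bigr).$$

Sum this over $t=2^{-k}\rho$ for $k\ge1$. The factors $t(1+2\log(1/t))$ add up to at most $2\rho L(\rho)$. By (4) and (7), we have $\lim_{t\downarrow0}\Phi(t)\le S(r)$ and $S(r+\rho\mathbf 1)\le\Phi(\rho)+\gamma N$. Hence

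$$S(r+\rho\mathbf 1)-S(r)\le\gamma N+48\ell^2N\rho L(\rho)/\gamma.$$

Since $\ell\le L(\rho)$, the claim follows. ∎

Concavity extends this estimate to larger perturbations, at the cost of one logarithm.

**Lemma 5.** *Let $r\ge0$, $\delta\in(0,1]$ and $r'_e=(\sqrt{r_e}+\sqrt\delta)^2$. Then*

$$S(r')-S(r)\le N\,G(\delta),\qquad\text{where } G(\delta)=100\sqrt\delta\,L(\delta)^{5/2}.$$

*Proof.* For $k\ge2$, put $\lambda_k=2^{1-k}$ and $r^{(k)}_e=\max(r'_e-4^k\delta,0)$. The $\lambda_k$ sum to $1$. We claim that $\sum_k\lambda_kr^{(k)}\le r$.

Fix $e$, and let $k_0\ge2$ be least with $4^{k_0}\delta\ge r'_e$. Then

$$r'_e-\sum_k\lambda_kr^{(k)}_e\ \ge\ \sum_{k\ge k_0}\lambda_kr'_e\ =\ 2^{2-k_0}r'_e.$$

If $k_0=2$, the right side equals $r'_e$. Otherwise $r'_e>4^{k_0-1}\delta$, and the right side exceeds $2\sqrt{\delta r'_e}\ge r'_e-r_e$. This proves the claim.

By concavity and monotonicity,

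$$S(r')-S(r)\le\sum_k\lambda_k\,[S(r')-S(r^{(k)})].$$

At most $L(\delta)$ indices have $4^k\delta\le1$. By Lemma 4, each contributes at most $98N\sqrt\delta\,L(\delta)^{3/2}$. The remaining indices have total weight at most $4\sqrt\delta$, so they contribute at most $4\sqrt\delta\,N\log2$. ∎

## 4 Results

### 4.1 Pruning a Network

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $p$ be a Boltzmann machine with $N$ neurons and frustration $F$, let $\nu$ be any distribution on its states, and let $0<\varepsilon\le1/2$. Then $p$ has an unfrustrated subnetwork $q$ with at most*

$$s_\varepsilon=C\,\frac N\varepsilon\log^5\frac1\varepsilon$$

*edges, each keeping its sign, such that*

$$D(\nu\|q)\le D(\nu\|p)+F+\varepsilon N. \tag{9}$$

*In particular, for any data distribution $\nu_0$ on the visible neurons, $q$ can be chosen so that*

$$D(\nu_0\|q^{\rm vis})\le D(\nu_0\|p^{\rm vis})+F+\varepsilon N.$$

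*Proof.* **Reduction.** Switch neurons so as to attain (3), and delete the negative edges. This gives an excitatory machine $p^+$, whose edge set we call $E$. The exponent $U$ increases by an amount in $[0,F]$ at every state, so $\mathcal L(\nu,p^+)\le\mathcal L(\nu,p)+F$.

Assume for now that $\mu=\mathbb E_\nu x$ lies in $(0,1)^V$, and put $\pi_e=\mathbb E_\nu f_e$. By (7), $S(\pi)\le\mathcal L(\nu,p^+)$.

**Selecting edges.** We add edges greedily, in the manner of feature induction [22]. For $T\subseteq E$, let $\nu_T$ maximize entropy subject to having mean $\mu$ and satisfying $\mathbb Ef_e\le\pi_e$ for $e\in T$. Put $S_T=H(\nu_T)$, so that $S_T\ge S(\pi)$.

Call an edge *$\delta$-violated* if

$$\sqrt{\mathbb E_{\nu_T}f_e}>\sqrt{\pi_e}+\sqrt\delta.$$

Adding such an edge lowers $S_T$ by more than $\delta$. To see this, recall Csiszár's inequality [23]: if $\nu_T$ maximizes entropy over a convex set containing $\nu'$, then $H(\nu_T)-H(\nu')\ge D(\nu'\|\nu_T)$. Relative entropy is at least the squared Hellinger distance. Taking $\nu'=\nu_{T\cup\{e\}}$, we obtain

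$$S_T-S_{T\cup\{e\}}\ge\Bigl(\sqrt{\mathbb E_{\nu_T}f_e}-\sqrt{\mathbb E_{\nu'}f_e}\Bigr)^2>\delta.$$

On the other hand, if no edge is $\delta$-violated, Lemma 5 gives $S_T\le S(\pi)+NG(\delta)$.

**Counting edges.** Start with $T=\emptyset$ and let $\delta_k=4^{-k}$. In round $k=0,1,\dots,K$, add $\delta_k$-violated edges one at a time until none remains. Round $0$ adds nothing. Round $k\ge1$ starts with $S_T-S(\pi)\le NG(\delta_{k-1})$, so it adds at most

$$NG(\delta_{k-1})/\delta_k=O(N2^kk^{5/2})$$

edges.

Take the least $K$ with $G(\delta_K)\le\varepsilon/2$. Minimality gives $2^K=O(K^{5/2}/\varepsilon)$, and hence $K=O(\log(1/\varepsilon))$. Therefore

$$|T|=O(N2^KK^{5/2})=O\bigl(N\varepsilon^{-1}\log^5(1/\varepsilon)\bigr).$$

**Refitting.** By (7), with $T$ in place of $E$, $S_T$ is the infimum of the loss over excitatory machines on $T$. So one of them satisfies

$$\mathcal L(\nu,q)\le S_T+\varepsilon N/4\le\mathcal L(\nu,p^+)+3\varepsilon N/4.$$

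If some $\mu_i$ equals $0$ or $1$, apply this to the mixture $\nu_\eta$ of $\nu$ with weight $\eta$ on the uniform distribution. Since $(1-\eta)\mathcal L(\nu,q)\le\mathcal L(\nu_\eta,q)$, a small enough $\eta$ costs at most a further $\varepsilon N/4$. Undoing the switching proves (9).

For the last statement, take $\nu(v,h)=\nu_0(v)p(h\mid v)$. Then $D(\nu\|p)=D(\nu_0\|p^{\rm vis})$, while $D(\nu_0\|q^{\rm vis})\le D(\nu\|q)$. ∎

### 4.2 Pruning a Deep Belief Network

Theorem 1 holds on every graph, so it covers undirected multilayer machines directly. For a stack of RBMs, let the $k$-th have $N_k$ neurons, frustration $F_k$ and training error $\eta_k=D(\nu_{k-1}\|p_k^{\rm vis})$.

**Corollary.** *Each RBM can be pruned to at most $CN_k\varepsilon^{-1}\log^5(1/\varepsilon)$ edges so that the resulting deep belief network $q$ satisfies*

$$D(\nu_0\|q^{\rm vis})\le\sum_{k=1}^m(\eta_k+F_k+\varepsilon N_k).$$

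*Proof.* Let $Q=\nu_0(x^0)\prod_kp_k(x^k\mid x^{k-1})$, and let $Q_k$ be its marginal on layers $k-1$ and $k$. Then $D(Q_k\|p_k)=\eta_k$. Choose $q_k$ by applying Theorem 1 to $p_k$ and $Q_k$.

The layers form a Markov chain under $Q$, so $Q=Q_m\prod_{k<m}Q_k(x^{k-1}\mid x^k)$. The chain rule gives

$$D(\nu_0\|q^{\rm vis})\le D(Q\|q)\le\sum_kD(Q_k\|q_k),$$

and (9) bounds each term. ∎

Without pruning, the same argument gives the bound $\sum_k\eta_k$. The corollary measures the cost of pruning against this layer-wise guarantee.

### 4.3 Networks That Cannot Be Pruned

We now use $\pm1$ variables. Let $J$ be an $n\times n$ matrix of operator norm at most $1$, with exactly $d$ nonzero entries in each row and column, all of magnitude $a$. Consider the RBM with visible neurons $v,c\in\{\pm1\}^n$ and hidden neurons $h\in\{\pm1\}^n$ given by

$$p_J(v,c,h)\propto\exp\Bigl(\sum_{i,j}J_{ij}v_ih_j+\sum_jc_jh_j\Bigr). \tag{10}$$

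It has $N=3n$ neurons. In the form (1), its weights are $4J_{ij}$ and $4$.

**Theorem 2.** *There is an absolute constant $c_0>0$ such that every subnetwork $q$ of $p_J$ with at most $nd/2$ edges satisfies*

$$D(p_J^{\rm vis}\|q^{\rm vis})\ge c_0\,nda^2.$$

*Proof.* Put $y=J^{\mathsf T}v$, $z=Jh$ and $\tau=\tanh1$. Expectations refer to $p_J$. Given $v$, the $c_j$ are independent under both machines. Under $p_J$ their means are $g_j=\tau\tanh y_j$. Under $q$, the mean of $c_j$ depends only on the $v_i$ still joined to $h_j$.

Let $\mathcal F_j$ be generated by those $v_i$ and by $h$. The chain rule and Pinsker's inequality give

$$D(p_J^{\rm vis}\|q^{\rm vis})\ge\frac12\sum_j\mathbb E\operatorname{Var}(g_j\mid\mathcal F_j).$$

Given $\mathcal F_j$, the remaining $v_i$ are independent, with variances $\operatorname{sech}^2z_i\ge e^{-2|z_i|}$. Let $\partial_ig_j$ be half the change in $g_j$ when $v_i$ goes from $-1$ to $1$. Bessel's inequality gives

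$$\operatorname{Var}(g_j\mid\mathcal F_j)\ge\sum_{i:\ ij\ \rm deleted}e^{-2|z_i|}\,\bigl(\mathbb E[\partial_ig_j\mid\mathcal F_j]\bigr)^2.$$

The quantity $\partial_ig_j$ has the sign of $J_{ij}$. Since $a\le1$, the mean value theorem gives $|\partial_ig_j|\ge\tau a\,e^{-2|y_j|-4}$. By Jensen's inequality, each deleted edge thus contributes in expectation at least

$$\tau^2a^2\exp\bigl(-8-2\,\mathbb E|z_i|-4\,\mathbb E|y_j|\bigr).$$

We have $\|y\|^2,\|z\|^2\le n$. The averages of $\mathbb E|z_i|$ and $\mathbb E|y_j|$ over the $nd$ edges of $J$ are therefore at most $1$. At least half of these edges are deleted, so the averages over deleted edges are at most $2$. One more application of Jensen's inequality proves the theorem with $c_0=\tau^2e^{-20}/4$. ∎

Two choices of $J$ show how sharp Theorem 1 is. In both, the data distribution is $p_J^{\rm vis}$.

**Uniform blocks.** Let $J$ be block diagonal, with $d\times d$ blocks whose entries all equal $1/d$. Then $F=0$, and the error in Theorem 2 is at least $c_0n/d$. For small $\varepsilon$, take $d=\lfloor c_0/(4\varepsilon)\rfloor$. An error of at most $\varepsilon N$ then requires $\Omega(N/\varepsilon)$ edges.

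**Hadamard blocks.** Let each block be a $d\times d$ Hadamard matrix divided by $\sqrt d$, with $d$ a power of two. Here

$$F=2\Bigl(n\sqrt d-\max_{\sigma,\sigma'\in\{\pm1\}^n}\sigma^{\mathsf T}J\sigma'\Bigr)\in\bigl[\,2n(\sqrt d-1),\ 2n\sqrt d\,\bigr].$$

An error below $c_0n$ requires more than $nd/2\ge F^2/(8n)$ edges.

Thus $F\asymp N$ is the critical scale. When $F=o(N)$, bounded mean degree suffices for any fixed accuracy per neuron. When $F/N\to\infty$, it need not suffice.

### 4.4 Relation between Network Structure and Function

**The usual statistics do not detect this difference.** Let $n\ge2$ be a power of two. Let $M_0$ be the all-ones matrix of order $n/2$, and let $M_1$ be a Hadamard matrix of that order. Use (10) with

$$J^{(k)}=\frac1{\sqrt{2n}}\,M_k\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad k=0,1.$$

The two RBMs have the same graph and the same $|w_{ij}|$ on every edge. In both matrices, each row and column is half positive and half negative. The weight histograms therefore coincide. So do, at every threshold, the strength, degree, positive and negative degrees, and mean nearest-neighbour degree of each neuron. These are the structural quantities compared in [2].

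Yet $J^{(0)}$ has rank one, so its network has $F=0$. By Theorem 1, $s_\varepsilon$ edges reproduce it to within $\varepsilon N$. The matrix $J^{(1)}$ has norm $1$. By Theorem 2, its network needs more than $N^2/18$ edges for any error below $c_0N/6$.

**Some inputs force inhibition.** Fix an architecture, and let $D_s(\nu_0)$ be the infimum of $D(\nu_0\|q^{\rm vis})$ over its subnetworks with at most $s$ edges. By Theorem 1, any machine with this architecture that fits $\nu_0$ with error $\eta$ has

$$F\ \ge\ D_{s_\varepsilon}(\nu_0)-\eta-\varepsilon N. \tag{11}$$

If sparse networks miss the data by an extensive amount, then every accurate network carries extensive inhibitory weight. This holds under every labelling of its neurons and for every training algorithm. It is a rigorous counterpart to the observation in [2] that inhibition depends on the input.

## 5 Discussion and Conclusions

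We have shown that a structural property of the signed graph limits the number of connections a network needs. An unfrustrated network can be reduced to a number of edges per neuron that depends only on the accuracy, however dense or strongly coupled it is.

For comparison, here is what spectral sparsification yields. In $\pm1$ variables, regard each field as an edge to an extra neuron fixed at $+1$. Write $p\propto e^{-\varphi}$, where $\varphi$ is twice the total magnitude of the violated couplings, and let $\varphi_0=\min\varphi$. The function $\varphi$ is a sum of squares of linear forms in $N+1$ variables. By [11], for $0<\eta<1$ it has a reweighted partial sum $\varphi'$ with $O(N/\eta^2)$ terms and $\varphi\le\varphi'\le(1+\eta)\varphi$. For $q\propto e^{-\varphi'}$,

$$D(p\|q)\le\eta\,\mathbb E_p\varphi\le\eta\,(N\log2+\varphi_0).$$

Hence $O\bigl((N+\varphi_0)^2/(\varepsilon^2N)\bigr)$ edges suffice.

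At zero field $\varphi_0=F/2$. At a small fixed $\varepsilon$, this bound matches the Hadamard examples, and it is the better tool when $F\gg N$. For unfrustrated networks it gives at best $N/\varepsilon^2$, and it can be vacuous. For example, an RBM in the form (1) with zero biases and all weights equal to $-w<0$ has $\varphi_0=w|E|/2$. Theorem 1 applies to it with $F=0$.

Our results have several limits. Theorem 1 is informative only when $F$ is small compared with $N$, and its constant is too large to give numerical predictions at the sizes used in [2]. We have not measured the frustration of trained networks, and (11) shows that it must be large for some inputs. The proof selects edges using exact expectations and refits the parameters. It provides neither an efficient algorithm nor a guarantee against random link failure. Whether the factor $\log^5(1/\varepsilon)$ can be removed remains open.

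A natural next step is to track frustration during learning, alongside degrees and strengths. It is unaffected by the arbitrary labelling of hidden states, and it has a provable bearing on what a network can do with few connections.

## References

1. Y. LeCun, Y. Bengio and G. Hinton. Deep learning. *Nature* 521, 2015.
2. A. Testolin, M. Piccolini and S. Suweis. Deep learning systems as complex networks. arXiv:1809.10941, 2018.
3. E. La Malfa et al. Deep neural networks via complex network theory: a perspective. arXiv:2404.11172, 2024.
4. D. C. Mocanu et al. A topological insight into restricted Boltzmann machines. *Machine Learning* 104, 2016.
5. C. Díaz-Faloh and R. Mulet. Diluting restricted Boltzmann machines. arXiv:2511.00648, 2025.
6. J. Wendin, E. G. Larsson and C. Altafini. Computing frustration and near-monotonicity in deep neural networks. arXiv:2510.05286, 2025.
7. Q. Wang et al. Why do networks have inhibitory/negative connections? arXiv:2208.03211, 2022.
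8. G. Bresler and D. Nagaraj. Stein's method for stationary distributions of Markov chains and application to Ising models. arXiv:1712.05743, 2017.
9. W. Feng, H. Guo and Y. Zhang. An $\widetilde O(n^2)$-time sampler for zero-field ferromagnetic Ising models. arXiv:2609.26197, 2026.
10. S. Lauritzen, C. Uhler and P. Zwiernik. Total positivity in exponential families with application to binary variables. *Annals of Statistics* 49, 2021.
11. J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM Journal on Computing* 41, 2012.
12. A. Filtser and R. Krauthgamer. Sparsification of two-variable valued CSPs. arXiv:1509.01844, 2015.
13. D. Ackley, G. Hinton and T. Sejnowski. A learning algorithm for Boltzmann machines. *Cognitive Science* 9, 1985.
14. G. Hinton, S. Osindero and Y.-W. Teh. A fast learning algorithm for deep belief nets. *Neural Computation* 18, 2006.
15. R. Ahlswede and D. Daykin. An inequality for the weights of two families of sets, their unions and intersections. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 43, 1978.
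16. C. Fortuin, P. Kasteleyn and J. Ginibre. Correlation inequalities on some partially ordered sets. *Communications in Mathematical Physics* 22, 1971.
17. K. Cho, T. Raiko and A. Ilin. Enhanced gradient for training restricted Boltzmann machines. *Neural Computation* 25, 2013.
18. F. Harary. On the measurement of structural balance. *Behavioral Science* 4, 1959.
19. D. Kleitman and K. Winston. On the number of graphs without 4-cycles. *Discrete Mathematics* 41, 1982.
20. D. Topkis. Minimizing a submodular function on a lattice. *Operations Research* 26, 1978.
21. M. Sion. On general minimax theorems. *Pacific Journal of Mathematics* 8, 1958.
22. S. Della Pietra, V. Della Pietra and J. Lafferty. Inducing features of random fields. *IEEE Transactions on Pattern Analysis and Machine Intelligence* 19, 1997.
23. I. Csiszár. I-divergence geometry of probability distributions and minimization problems. *Annals of Probability* 3, 1975.
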